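\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\allowdisplaybreaks

\title{A Cubic Lax Form for Symmetric $q$-Garnier Systems\\ and the Reduction to the $q$-Painlev\'e System of Type $E_8^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-Painlev\'e system of type $E_7^{(1)}$ is known to be a reduction of the case $N=3$ of Sakai's $q$-Garnier system. We realize the system of type $E_8^{(1)}$, with all its parameters and in all its directions, as a reduction of the case $N=7$. This is the smallest instance of a theorem valid in every rank: the formula $A(h/z)^{-1}A(z)$ gives a bijection from matrix polynomials $A(x)=I+A_1x+A_2x^2+\kappa x^3I$ onto nondegenerate $q$-difference systems with the symmetry $z\mapsto h/z$. We determine in closed form how this bijection acts on Birkhoff's connection matrix, and deduce that it commutes with the Schlesinger transformations. We also obtain a matrix extension of the Al-Salam--Verma integral and prove a conjecture of Nobukawa.
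\end{abstract}

\section{Introduction}

\subsection{Background}

In Sakai's classification \cite{Sakai01}, the list of $q$-Painlev\'e systems begins with the symmetry types
\[
E_8^{(1)}\to E_7^{(1)}\to E_6^{(1)}\to D_5^{(1)}.
\]
The $q$-$D_5^{(1)}$ system is a connection preserving deformation of a $2\times2$ linear $q$-difference equation \cite{JS96}. Sakai \cite{Sakai05} extended it to the $q$-Garnier system, whose Lax matrix is a $2\times 2$ polynomial of degree $N+1$. This system has $2N$ dependent variables and $2N+3$ essential parameters. The $q$-$E_6^{(1)}$ system is a reduction of the case $N=2$ \cite{Sakai06}, and the $q$-$E_7^{(1)}$ system and its variations are reductions of the case $N=3$ \cite{Nagao,NY16,NY17}. Nagao \cite{Nagao} pointed out that $q$-$E_8^{(1)}$ is missing from this sequence, and proposed a study of reductions for $N\ge4$.

These reductions impose a resonance at $0$, at $\infty$, or at both points. Each resonance costs two variables and one parameter. A second order system obtained in this way therefore has at most seven parameters, whereas $q$-$E_8^{(1)}$ has eight.

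Two other kinds of linear equations have been associated with the type $E_8^{(1)}$. The first kind has a symmetry $z\mapsto h/z$. Yamada's scalar Lax equation \cite{Yamada11} is an example. Ormerod and Rains \cite{OR16} introduced symmetric $q$-Garnier systems of rank two, observed that their deformations are gauge transformations of the underlying $q$-difference equation, and found $q$-$E_8^{(1)}$ among them. The second kind is the $3\times3$ system with coefficient $I+A_1x+A_2x^2+\kappa x^3I$, recently studied by Nobukawa \cite{Nobukawa}. He conjectured that the $q$-middle convolution gives it a birational $W(E_8^{(1)})$-symmetry, and asked how it is related to the $q$-$E_8^{(1)}$ system and to the known Lax pairs.

In a more general setting, Rains \cite{Rains19} interprets difference equations as sheaves on noncommutative surfaces (see also \cite{OkR15}). His theory recovers all discrete Painlev\'e equations. It also contains formal Fourier transformations between symmetric and non-symmetric equations, defined as isomorphisms of operator algebras.

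\subsection{Purpose and organization}

We show that the two kinds of equations are equivalent in every rank and dimension, together with their connection data. Let $A(x)=I+A_1x+A_2x^2+\kappa x^3I$, let $a_0$ be a zero of $\det A$, and put $h=-1/(\kappa a_0)$. Up to a scalar factor, our correspondence is
\begin{equation}\label{eq:intro}
\Phi\colon\ A(x)\ \longmapsto\ A(h/z)^{-1}A(z)\quad\text{modulo}\quad\ker A(a_0).
\end{equation}
We prove three statements about it.
\begin{itemize}\itemsep=0pt
\item $\Phi$ is a bijection onto the symmetric systems that satisfy one explicit open condition (Theorem~\ref{thm:bij}).
\item If $A$ has connection matrix $P$, then the connection matrix of $\Phi(A)$ is given by the same rule, namely $P(qh/z)^{-1}P(z)$ modulo $\ker P(a_0)$ (Theorem~\ref{thm:conn}). Hence $\Phi$ commutes with the Schlesinger transformations. In rank two this describes a reduction of Sakai's system of dimension $N-5$ for every odd $N\ge7$ (Theorem~\ref{thm:red}).
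\item For $N=7$ the evolutions of the reduced system are exactly the translations of the $q$-$E_8^{(1)}$ system (Theorem~\ref{thm:E8}).
\end{itemize}
The idea of looking for $q$-$E_8^{(1)}$ among symmetric equations is due to \cite{OR16,Yamada11}, and the existence of some correspondence of this kind is to be expected from \cite{Rains19}. To our knowledge the closed formula \eqref{eq:intro}, its exact image and inverse, and the connection formula are new.

In Section~\ref{sec:cubic} we set up the deformations of cubic matrices. In Section~\ref{sec:corr} we construct $\Phi$ and its inverse. In Section~\ref{sec:conn} we compute the connection matrix, and in Section~\ref{sec:E8} we treat the case $N=7$. Appendix~\ref{app:int} realizes $\Phi$ by a Jackson integral, and Appendix~\ref{app:Nob} proves Nobukawa's conjecture.

\section{Deformations of cubic matrices}\label{sec:cubic}

In this section we recall Schlesinger transformations and show that they act birationally on cubic matrices. We fix $0<|q|<1$ throughout.

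\subsection{Schlesinger transformations}

By a \emph{Schlesinger transformation} of a rational matrix $M(x)$ we mean
\begin{equation}\label{eq:Sch}
\ov M(x)=S(qx)M(x)S(x)^{-1},
\end{equation}
where $S$ is rational, and $S(0)$ and $S_\infty=\lim_{x\to\infty}x^{-\mu}S(x)$ are finite and invertible for some $\mu\in\Z$.

Sakai's Lax matrix is a $2\times2$ polynomial of degree $N+1$ with invertible first and last coefficients. The evolutions of the $q$-Garnier system multiply the zeros of its determinant by powers of $q$. Those which keep the ratios of the exponents at $0$ and at $\infty$ have the form \eqref{eq:Sch}, up to a scalar gauge factor. They include the directions $T_1$, $T_2$ of \cite{Nagao}. A \emph{reduction} is a subvariety of Lax matrices which is stable under a lattice of these evolutions.

Suppose that $M(0)=I$ and $M(x)=cx^d(I+O(1/x))$ at $\infty$, with $c\in\C^\times$. Put $\widehat M=M/(cx^d)$ and
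\begin{equation}\label{eq:Y}
Y_0(x)=M(x)^{-1}M(qx)^{-1}\cdots,\qquad Y_\infty(x)=\widehat M(x/q)\widehat M(x/q^2)\cdots,\qquad P=Y_0^{-1}Y_\infty .
\end{equation}
Then $Y_0$ is the unique solution of $Y_0(qx)=M(x)Y_0(x)$ which is holomorphic at $0$ with value $I$. Likewise $Y_\infty(qx)=\widehat M(x)Y_\infty(x)$ and $Y_\infty(\infty)=I$. We call $P$ the \emph{connection matrix}. It satisfies $P(qx)=P(x)/(cx^d)$. The following facts go back to Birkhoff \cite{Birkhoff}.

\begin{Lemma}\label{lem:B}
{\rm(i)} Two such matrices $M$, $\ov M$ are related by \eqref{eq:Sch} if and only if $\ov P=x^{-\mu}C_0PC_\infty^{-1}$ for some $\mu\in\Z$ and constant invertible $C_0$, $C_\infty$.

{\rm(ii)} Let $M$, $\ov M$ be polynomial matrices related by \eqref{eq:Sch}. Suppose that their determinants have the same zeros, and that distinct zeros lie in distinct $q^\Z$-orbits. Then $S$ is constant.
\end{Lemma}

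\begin{proof}
(i) The relation \eqref{eq:Sch} gives $\ov Y_0=SY_0S(0)^{-1}$ and $\ov Y_\infty=x^{-\mu}SY_\infty S_\infty^{-1}$. Conversely, the matrix $S=\ov Y_0C_0Y_0^{-1}=x^\mu\ov Y_\infty C_\infty Y_\infty^{-1}$ is meromorphic on $\PP^1$ and satisfies \eqref{eq:Sch}.

(ii) Suppose that $S$ has poles in some $q^\Z$-orbit. Let $y$ and $y'$ be those of least and of greatest modulus. By \eqref{eq:Sch}, $\det\ov M(y)=0=\det M(y'/q)$, which contradicts the hypothesis. So $S$ is a polynomial, and so is $S^{-1}$. Hence $\det S$ is constant, $\mu=0$, and $S$ is constant.
\end{proof}

\subsection{Case of cubic matrices}

Fix integers $r\ge2$ and $s\ge1$, and put $m=r+s$, $n=3r+2s$ and $V=\C^m$. The parameters are $\kappa\in\C^\times$ and distinct $a_0,a_1,\dots,a_n\in\C^\times$ with
\begin{equation}\label{eq:par}
(-\kappa)^ma_0^sa_1\cdots a_n=1 .
\end{equation}
We put $h=-1/(\kappa a_0)$. The parameters are \emph{non-resonant} if $a_i/a_j\notin q^\Z$ for $i\ne j$ and $a_ia_j/h\notin q^\Z$ for all $i$, $j$. A \emph{cubic matrix} is an $m\times m$ matrix
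\begin{equation}\label{eq:cubic}
A(x)=I+A_1x+A_2x^2+\kappa x^3I,\qquad \det A(x)=\Big(1-\frac x{a_0}\Big)^s\prod_{l=1}^n\Big(1-\frac x{a_l}\Big),
\end{equation}
such that $K=\ker A(a_0)$ has dimension $s$. Let $\cM$ be the variety of all such data $(\kappa,a_0,\dots,a_n,A)$. Put
\[
\Lambda=\big\{\nu\in\Z^{n+1}\ \big|\ |\nu|:=s\nu_0+\nu_1+\dots+\nu_n\in m\Z\big\}.
\]
For $\nu\in\Lambda$, let $T_\nu(A)$ denote a cubic matrix with parameters $q^{|\nu|/m}\kappa$, $q^{-\nu_i}a_i$ which is a Schlesinger transform of $A$. For non-resonant parameters it is unique up to conjugation, by Lemma~\ref{lem:B}(ii). Then we have:

\begin{Proposition}\label{prop:M}
{\rm(i)} The variety $\cM$ is irreducible.

{\rm(ii)} Each $T_\nu$ exists on a dense open subset of $\cM$ and is birational.

{\rm(iii)} For general parameters, the conjugacy classes of cubic matrices form a space of dimension $(r-1)(r+2s-2)$.
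\end{Proposition}

\begin{proof}
(i) The data $(\kappa,a_0,A(a_0),A_2)$ with $\operatorname{rank}A(a_0)=r$ form a smooth irreducible variety of dimension $2m^2-s^2+2$. The variety $\cM$ is an unramified $S_n$-covering of an open subset of it. This subset is nonempty, since it contains diagonal matrices. We show that the monodromy group is $S_n$.

Exchanging two zeros of one diagonal entry gives a transposition, so it suffices to prove double transitivity. We may restrict to the dense open set on which $A_2$ has no eigenvector in $K$. There a null vector $k$ at a simple zero $b$ does not lie in $K$. Indeed, otherwise $A(x)k=(1-x/a_0)(1-x/b)(1+\kappa a_0bx)k$.

Now fix $\kappa$, distinct $a_0$, $b$, $b'$, a subspace $K$, and lines $\C k$, $\C k'$ not contained in $K$. The conditions $A(a_0)K=0$ and $A(b)k=A(b')k'=0$ prescribe the linear map $(A_1,A_2)\colon V\oplus V\to V$ on
\[
\{(v,a_0v)\mid v\in K\},\qquad \C(k,bk),\qquad \C(k',b'k').
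\]
These subspaces are independent. So the triples $(A,b,b')$ form an open subset of an affine bundle over an irreducible base. This proves double transitivity.

(ii) Let $k_l$ span $\ker A(a_l)$ for $1\le l\le n$. If a covector $\theta$ annihilates all $k_l$, then $\theta A(x)^{-1}$ has at most one simple pole and is $O(x^{-3})$ at $\infty$. Hence $\theta=0$, and the $k_l$ span $V$.

Call $J\subset\{0,\dots,n\}$ admissible if its indicator vector $e_J$ has $|e_J|=m$. By what we have just shown, the kernels at the $a_j$ $(j\in J)$ span $V$ for some admissible $J$ containing $0$, and for some admissible $J$ not containing $0$. By (i) and the $S_n$-symmetry, they span $V$ for every admissible $J$ at a general point of $\cM$.

We now use a refactorization as in \cite{Borodin}. Let $C$ act as $1/a_j$ on $\ker A(a_j)$ for $j\in J$. Then $A(x)=Q(x)(I-xC)$ with $Q$ polynomial, and $T_{e_J}(A)=(I-qxC)Q(x)$. The new zeros are distinct in general, because the diagonal matrices show that no ratio $a_i/a_j$ is constant on $\cM$. The matrix $C$ is recovered from the left kernels of $T_{e_J}(A)$. So $T_{e_J}$ is injective, and hence birational. The vectors $e_J$ generate $\Lambda$.

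(iii) By (ii), the closure of the image of $\cM$ in the $(n+1)$-dimensional parameter space is stable under $\Lambda$. The orbits of $\Lambda$ are Zariski dense, so the image is dense. A matrix commuting with a general $A$ preserves $n>m$ lines $\C k_l$ in general position, so it is scalar. The dimension is therefore
\[
(2m^2-s^2+2)-(n+1)-(m^2-1)=(r-1)(r+2s-2).\qedhere
\]
\end{proof}

\section{Correspondence between cubic and symmetric matrices}\label{sec:corr}

In this section we define $\Phi$ and invert it. We write $z^*=h/z$. The only condition on the parameters needed here is $a_ia_j\neq h$ for all $i$, $j$.

\subsection{Symmetric matrices}

An $r\times r$ polynomial matrix $\cA(z)$ is called \emph{symmetric} if
\begin{equation}\label{eq:sym1}
\cA(0)=I,\qquad\det\cA(z)=\prod_{l=1}^n\Big(1-\frac z{a_l}\Big)\Big(1-\frac z{a_l^*}\Big)^{r-1},
\end{equation}
and
\begin{equation}\label{eq:sym2}
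R(z^*)R(z)=I,\qquad R\big({\pm}\sqrt h\big)=I,\qquad\text{where}\quad R(z)=\frac{\cA(z)}{\kappa z^{*3}\prod_{l=1}^n(1-z/a_l^*)}.
\end{equation}
We have $R\sim z^3I/(\kappa h^3)$ at $0$, and hence $R\sim\kappa z^3I$ at $\infty$. So $\cA$ has degree $n$ and a scalar leading coefficient. For $r=2$ it is a Lax matrix of Sakai's system with $N=n-1=2s+5$.

Let $p_l$ span $\ker\cA(a_l)$. We call $\cA$ \emph{nondegenerate} if the $n$ vectors $(p_l,a_lp_l)$ span $\C^{2r}$. This is an open condition.

Let $A$ be a cubic matrix, so that $\widehat A(x)=A(x)/(\kappa x^3)$. Put
\begin{equation}\label{eq:H}
H(z)=\widehat A(z^*)^{-1}A(z).
\end{equation}
If $A(a_0)k=0$, then comparison of the first and last coefficients gives
\begin{equation}\label{eq:Ak}
A(z)k=\kappa z(z-a_0)\big((z+z^*)k+k'\big)
\end{equation}
for some $k'\in V$. The last factor is invariant under $z\mapsto z^*$. Hence $H(z)$ acts on $K$ as the scalar $(1-z/a_0)/(1-z/a_0^*)$. Let $\pi\colon V\to V/K$ be the projection, and let $H_K$ be the matrix induced by $H$ on $V/K$. We define
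\begin{equation}\label{eq:Phi}
\Phi(A)(z)=H_K(z)\prod_{l=1}^n\Big(1-\frac z{a_l^*}\Big).
\end{equation}
Equivalently, the matrix $R$ attached to $\Phi(A)$ is given by $R(z)\pi=\pi A(z^*)^{-1}A(z)$.

The matrix $\Phi(A)$ is symmetric. Indeed, \eqref{eq:sym1} and \eqref{eq:sym2} follow from these formulas. Since $\dim K$ equals the order of $\det A$ at $a_0$, the matrix
\[
\Xi(z)=\pi A(z)^{-1}
\]
has no pole at $a_0$. So $H_K(z)\pi=\kappa z^{*3}\Xi(z^*)A(z)$ has only simple poles, at the $a_l^*$, and $\Phi(A)$ is a polynomial.

\subsection{The inverse correspondence}

Let $\cA$ be any symmetric matrix. Let $\cL$ be the space of $\sigma\in\C(z)^r$ such that, on $\C^\times$, $\sigma$ has poles only at $a_1,\dots,a_n$ and $R\sigma$ has poles only at $a_1^*,\dots,a_n^*$. Since $R$ is regular at $a_l$ and $\det R$ has a simple zero there,
\begin{equation}\label{eq:L}
\cL=\C[z,z^{-1}]^r\oplus\bigoplus_{l=1}^n\C\frac{p_l}{z-a_l}.
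\end{equation}
Let $\cL_j\subset\cL$ consist of the $\sigma$ that are $O(z^{-j})$ at $0$ and $O(z^{j-3})$ at $\infty$. The involution $(\iota\sigma)(z)=R(z^*)\sigma(z^*)$ preserves $\cL_j$ and exchanges these two conditions. Let $\cV_j$ be its fixed subspace in $\cL_j$.

\begin{Lemma}\label{lem:V}
We have $\cL_j=\cV_j\oplus z\cV_{j-1}$. The matrix $\cA$ is nondegenerate if and only if the map $\cV_0\to\C^r$, $\sigma\mapsto\sigma(0)$, is surjective. In this case $\dim\cV_0=m$, and the kernel $\cV_{-1}$ has dimension $s$.
\end{Lemma}

\begin{proof}
Any $\sigma\in\C(z)^r$ is uniquely of the form $\sigma_1+z\sigma_2$ with $\iota\sigma_i=\sigma_i$, namely with $\sigma_2=(\sigma-\iota\sigma)/(z-z^*)$. If $\sigma\in\cL_j$, then $\sigma_2$ is regular at $\pm\sqrt h$ because $R(\pm\sqrt h)=I$. Thus $\sigma_2\in\cV_{j-1}$ and $\sigma_1\in\cV_j$.

Put $v_j=\dim\cV_j$. By \eqref{eq:L}, $\dim\cL_1=n$. The space $\cL_0$ consists of the sums $\sum c_lp_l/(z-a_l)$ with $\sum c_l(p_l,a_lp_l)=0$. Therefore
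\[
v_1+v_0=n,\qquad v_0+v_{-1}\ge n-2r,
\]
with equality exactly when $\cA$ is nondegenerate. The leading coefficient at $0$ embeds $\cV_j/\cV_{j-1}$ in $\C^r$, and multiplication by $z+z^*$ embeds $\cV_0/\cV_{-1}$ in $\cV_1/\cV_0$. So $v_0-v_{-1}\le v_1-v_0\le r$.

Nondegeneracy means $v_1-v_{-1}=2r$, which is thus equivalent to $v_0-v_{-1}=r$. In this case $2v_0+r=n$, that is, $v_0=m$.
\end{proof}

Then we have:

\begin{Theorem}\label{thm:bij}
The map $\Phi$ is a bijection from conjugacy classes of cubic matrices onto conjugacy classes of nondegenerate symmetric matrices.
\end{Theorem}

\begin{proof}
\emph{Surjectivity.} Let $\cA$ be nondegenerate. Put $V=\cV_0$ and $K=\cV_{-1}$. Let $\Xi(z)\colon V\to\C^r$ be evaluation at $z$, and let $\pi=\Xi(0)$. Then $\Xi(z^*)=R(z)\Xi(z)$. For $\sigma\in V$ this shows that $\kappa z^3\sigma(z)\to\sigma(0)$ as $z\to\infty$. Hence
\[
\tau(z)=z^{-1}\big(\sigma(0)-(1+\kappa z^3)\sigma(z)\big)
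\]
lies in $\cL_1$ and is regular at $0$. By Lemma~\ref{lem:V}, $\tau=\sigma_1+z\sigma_2$ with $\sigma_2\in V$. Then $\sigma_1$ is regular at $0$, so $\sigma_1\in V$ as well. Define $A_i\sigma=\sigma_i$. These are the unique endomorphisms of $V$ for which $A(z)=I+A_1z+A_2z^2+\kappa z^3I$ satisfies
\begin{equation}\label{eq:XiA}
\Xi(z)A(z)=\pi .
\end{equation}

For $k\in K$, the function $k'=-(z+z^*)k(z)$ is an element of $V$. With this $k'$, the right-hand side of \eqref{eq:Ak} is annihilated by $\Xi(z)$, and its first and last coefficients are $k$ and $\kappa k$. By uniqueness it equals $A(z)k$. So $A(a_0)K=0$. Moreover
\[
\pi A(z^*)^{-1}A(z)=\Xi(z^*)A(z)=R(z)\pi .
\]
Take determinants in this relation. Since $\det R(a_l)=0$, the polynomial $\det A(z)/(1-z/a_0)^s$, which has degree $n$, vanishes at $a_1,\dots,a_n$. Thus $A$ is a cubic matrix and $\Phi(A)=\cA$.

\emph{Injectivity.} Let $A$ be a cubic matrix and $\cA=\Phi(A)$. With $\Xi=\pi A^{-1}$ we have $\Xi(z^*)=R(z)\Xi(z)$, so $v\mapsto\Xi v$ maps $V$ to $\cV_0$. Since $\Xi(0)=\pi$ is surjective, $\cA$ is nondegenerate and $\dim\cV_0=m$.

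Let $V'\subset K$ be the kernel of this map. For $v\in V'$, \eqref{eq:XiA} gives $\Xi A_1v+z\,\Xi A_2v=0$. So $A_1v,A_2v\in V'$ by Lemma~\ref{lem:V}. If $V'\ne0$, then by \eqref{eq:Ak} the determinant of $A(z)$ on $V'$ has a nonconstant polynomial in $z+z^*$ as a factor. This gives $a_ia_j=h$ for some $i$, $j$, which is excluded.

Hence $V\cong\cV_0$. By \eqref{eq:XiA}, this isomorphism identifies $A$ with the matrix constructed above from $\cA$.
\end{proof}

Both constructions use only linear algebra, so the bijection is birational, also in the parameters.

\section{Connection matrices}\label{sec:conn}

In this section we solve the equation with coefficient $H$ in terms of the equation with coefficient $A$. The parameters are non-resonant, and $Y_0$, $Y_\infty$, $P$ denote the matrices \eqref{eq:Y} for $M=A$.

\subsection{An infinite product in two variables}

Let $x$, $y$, $w$ satisfy $\kappa xyw=-1$. Direct substitution gives
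\[
(y-w)\frac{A(x)}x+(w-x)\frac{A(y)}y+(x-y)\frac{A(w)}w=0 .
\]
Consequently $A(y)^{-1}A(x)$ and $A(y)^{-1}A(w)$ commute, that is,
\begin{equation}\label{eq:three}
A(x)A(y)^{-1}A(w)=A(w)A(y)^{-1}A(x).
\end{equation}
We define
\begin{equation}\label{eq:Z}
Z(x,y)=\Pi(x,w)Y_0(y),\qquad \Pi(x,w)=\prod_{j\ge0}\big[A(q^jx)^{-1}\widehat A(w/q^j)\big],
\end{equation}
where $j$ increases from left to right. The factor $\widehat A(w/q^j)$ is a polynomial in $q^j/w=-\kappa q^jxy$ with constant term $I$. So the product converges, and $Z$ is holomorphic on $\C^2$ away from the lines $x=a_iq^{-j}$ and $y=a_iq^{-j}$ $(j\ge0)$.

\begin{Proposition}\label{prop:Z}
We have $Z(x,y)=Z(y,x)$ and
\begin{equation}\label{eq:Zeq}
Z(qx,y)=\widehat A(w)^{-1}A(x)Z(x,y)=A(y)^{-1}A(x)Z(x,qy).
\end{equation}
\end{Proposition}

\begin{proof}
The first equality in \eqref{eq:Zeq} is clear from \eqref{eq:Z}. Put $Z'(x,y)=A(y)^{-1}\widehat A(w)Z(x,qy)$. Using that equality at $(x,qy)$, and then \eqref{eq:three}, we get
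\[
Z'(qx,y)=A(y)^{-1}A(x)Z(x,qy)=\widehat A(w)^{-1}A(x)Z'(x,y).
\]
So $Z$ and $Z'$ satisfy the same equation in $x$. Both are holomorphic at $x=0$ with value $Y_0(y)$. Hence $Z'=Z$.

This proves \eqref{eq:Zeq}, and also $Z(x,qy)=\widehat A(w)^{-1}A(y)Z(x,y)$. It follows that $Z(x,y)^{-1}Z(y,x)$ is invariant under $(x,y)\mapsto(qx,qy)$. It therefore equals its value $I$ at the origin.
\end{proof}

\subsection{The connection formula}

Put $\Omega=Y_\infty(a_0)$, which is invertible by non-resonance. From $P(a_0)=Y_0(qa_0)^{-1}A(a_0)\Omega$ we get
\begin{equation}\label{eq:kerP}
\ker P(a_0)=\Omega^{-1}K .
\end{equation}
We have $H(0)=I$ and $H(\infty)=\kappa^2h^3I$, so $H$ has a connection matrix $P_H$.

\begin{Theorem}\label{thm:conn}
The connection matrix of $H$ is
\begin{equation}\label{eq:conn}
P_H(z)=\Omega\,P(qh/z)^{-1}P(z)\,\Omega^{-1}.
\end{equation}
It preserves $K$, and it induces the connection matrix of $H_K$ on $V/K$.
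\end{Theorem}

\begin{proof}
Let $Z_0$, $Z_\infty$ be the solutions \eqref{eq:Y} for $M=H$. Since $\widehat H(z)=H(z^*)^{-1}$, we have $Z_\infty(z)=Z_0(qh/z)$.

Put $\Psi(z)=Z(z,qh/z)$. By Proposition~\ref{prop:Z},
\[
\Psi(qh/z)=\Psi(z),\qquad\Psi(qz)=A(z^*)^{-1}A(z)\Psi(z).
\]
Because $P(z^*)=\kappa z^{*3}P(qz^*)$, the matrix
\[
W(z)=\Psi(z)P(qh/z)=\Pi(z,a_0/q)\,Y_\infty(qh/z)
\]
satisfies $W(qz)=H(z)W(z)$. The last expression is holomorphic at $z=0$, with value $\Pi(0,a_0/q)=\Omega$. Hence
\[
Z_0(z)\Omega=\Psi(z)P(qh/z),\qquad Z_\infty(z)\Omega=\Psi(z)P(z),
\]
and \eqref{eq:conn} follows. The last assertion holds because every factor of the products $Z_0$ and $Z_\infty$ preserves $K$.
\end{proof}

\subsection{Reduction of the $q$-Garnier system}

\begin{Theorem}\label{thm:red}
If $\ov A=T_\nu(A)$ with $\nu\in\Lambda$, then $\Phi(\ov A)$ is a Schlesinger transform of $\Phi(A)$. Thus $\Lambda$ acts birationally on conjugacy classes of nondegenerate symmetric matrices by Schlesinger transformations, and $\Phi$ is equivariant. For $r=2$ these matrices form a reduction of dimension $2s$ of the $q$-Garnier system with $N=2s+5$.
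\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:B}(i), $\ov P=x^{-\mu}C_0PC_\infty^{-1}$. We have $\ov h\in hq^\Z$ and $\ov a_0\in a_0q^\Z$, and $P(q^jx)$ is a scalar monomial times $P(x)$. So \eqref{eq:conn} and \eqref{eq:kerP} give
\[
P_{\ov H}(z)=cz^{\mu'}CP_H(z)C^{-1},\qquad C=\ov\Omega C_\infty\Omega^{-1},\qquad CK=\ov K,
\]
for some $c\in\C^\times$ and $\mu'\in\Z$. This relation descends to the quotients. By Lemma~\ref{lem:B}(i) again, $\ov H_{\ov K}$ is a Schlesinger transform of $H_K$.

The scalar factor in \eqref{eq:Phi} changes by $\rho(qz)/\rho(z)$ for a rational function $\rho$ with $\rho(0)=1$, because its zeros move by powers of $q$. This proves the first assertion. The others follow from Proposition~\ref{prop:M} and Theorem~\ref{thm:bij}.
\end{proof}

\section{Reduction to the $q$-$E_8^{(1)}$ system}\label{sec:E8}

In this section $r=2$ and $s=1$, so that $m=3$, $n=8$ and $N=7$. We write $a=a_0$ and $b=a_8$, and put
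\begin{equation}\label{eq:hu}
h_1=h=-\frac1{\kappa a},\qquad h_2=-\frac q{\kappa b},\qquad u_i=a_i\ \ (1\le i\le7),\qquad u_8=-\frac q{\kappa ab}.
\end{equation}
This change of parameters is invertible, and \eqref{eq:par} becomes $h_1^2h_2^2=qu_1\cdots u_8$.

\subsection{Case of the standard direction}

Let $T$ be the shift $(a,b)\mapsto(qa,b/q)$. It maps $(h_1,h_2)$ to $(h_1/q,qh_2)$ and fixes the $u_i$. We write $\ov X=T(X)$ and $\un X=T^{-1}(X)$. Put
\[
f(x)=x+\frac{h_1}x,\qquad g(x)=x+\frac{h_2}x,\qquad U(x)=x^{-4}\prod_{i=1}^8(x-u_i).
\]
The $q$-$E_8^{(1)}$ system \cite{ORG01} for the unknowns $f$, $g$ has the factorized form \cite{KNY17,Yamada11,Yamada14}
\begin{align}
\frac{(f-f(x))(\ov f-\ov f(x))}{(f-f(x'))(\ov f-\ov f(x'))}&=\frac{U(x)}{U(x')}&&\text{for}\quad g=g(x),\quad xx'=h_2,\label{eq:E1}\\
\frac{(g-g(x))(\un g-\un g(x))}{(g-g(x'))(\un g-\un g(x'))}&=\frac{U(x)}{U(x')}&&\text{for}\quad f=f(x),\quad xx'=h_1.\label{eq:E2}
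\end{align}

We introduce coordinates on cubic matrices. Let $k$ and $l$ span the kernels of $A(a)$ and $A(b)$. As in \eqref{eq:Ak},
\[
A(x)k=\kappa x(x-a)\big(f(x)k+k'\big),\qquad A(x)l=\kappa x(x-b)\big(\un g(x)l+l'\big).
\]
Assume the open condition that $(k,l,k')$ and $(k,l,l')$ are bases. There is a unique rescaling of $l$ for which $k'-l'$ lies in the span of $k$ and $l$. We then define numbers $f$, $\un g$ and a vector $e$ by $e=k'+fk=l'+\un g\,l$. In the basis $(k,l,e)$,
\begin{equation}\label{eq:nf}
A(x)=\kappa x\begin{bmatrix}(x-a)F(x)&0&\alpha(x)\\0&(x-b)G(x)&\beta(x)\\x-a&x-b&\gamma(x)\end{bmatrix},\qquad
\begin{aligned}F(x)&=f(x)-f,\\ G(x)&=\un g(x)-\un g.\end{aligned}
\end{equation}
Here $\alpha$ and $\beta$ are polynomials of degree at most one, and $\gamma=x^2+\gamma_1x+\gamma_0+1/(\kappa x)$. The condition on $\det A$ reads
\begin{equation}\label{eq:det}
FG\gamma-F\beta-G\alpha=\Delta(x):=x^{-3}\prod_{i=1}^7(x-a_i).
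\end{equation}

The coefficients of $x^4$ and $x^{-3}$ in \eqref{eq:det} agree automatically. There remain six linear equations for the six unknown coefficients of $\alpha$, $\beta$, $\gamma$. If $F$ and $G$ have no common zero, the homogeneous system forces $F\mid\alpha$ and $G\mid\beta$, so it has only the zero solution. Thus a general $(f,\un g)$ determines exactly one matrix \eqref{eq:nf}. Since $\cM$ is irreducible, $(f,\un g)$ are birational coordinates on conjugacy classes. Then we have:

\begin{Proposition}\label{prop:T}
In these coordinates the Schlesinger transformation $T$ is the system \eqref{eq:E1}, \eqref{eq:E2}.
\end{Proposition}

\begin{proof}
Let $\lambda$ be a left null vector of $A(a)$. At the two zeros of $F$ we have $\alpha=-\Delta/G$, so $\alpha(a)\ne0$ in general. By \eqref{eq:nf} this implies $\lambda l\neq0$. Put
\[
S(x)=I+\Big(\frac{x-b}{x-qa}-1\Big)\frac{l\lambda}{\lambda l},\qquad \ov A(x)=S(qx)A(x)S(x)^{-1}.
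\]
The poles at $a$ and $b$ cancel, because $\lambda A(a)=0$ and $A(b)l=0$. Taking determinants shows that $\ov A=T(A)$. We have
\[
\ov A(x)l=\kappa x(x-qa)S(qx)\big(G(x)l+e\big).
\]
So we may take $\ov k=l$, and then $\ov e$ lies in the span of $l$ and $e$.

Let $\theta=(1,0,0)$. It annihilates $\ov k$ and $\ov e$. Hence $\theta\ov l\ne0$, and the normal form of $\ov A$ gives
\[
\theta\ov A(x)\ov l=\kappa x(x-b/q)\,\ov G(x)\,\theta\ov l,\qquad\ov G(x)=g(x)-g .
\]
On the other hand, $\theta l=0$ and $\theta A(x)l=0$ imply $\theta\ov A(x)=\theta A(x)$. Therefore
\[
(x-b/q)\,\ov G(x)=(x-a)F(x)+c\,\alpha(x)
\]
with a constant $c$. Putting $x=b/q$ shows that $c\neq0$ in general. By \eqref{eq:det},
\[
G(x)\ov G(x)=-c\,\frac{\Delta(x)}{x-b/q}\qquad\text{for}\quad F(x)=0 .
\]
If $xx'=h_1$, then $U(x)=\Delta(x)(1-qx'/b)$. So the ratio of these relations at the two zeros $x$, $x'$ of $F$ is \eqref{eq:E2}.

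Exchanging $a$ and $b$ exchanges $f$ with $\un g$ and $T$ with $T^{-1}$, and it fixes $U$. It turns \eqref{eq:E2} into the $T^{-1}$-shift of \eqref{eq:E1}.
\end{proof}

The variables can be read directly from Sakai's matrix.

\begin{Proposition}\label{prop:fg}
In the basis $(\pi l,\pi e)$, the matrix $\cA=\Phi(A)$ satisfies
\begin{gather*}
\cA_{21}(z)=\mathrm{const}\cdot z^4(z-z^*)(z-b)(z^*-b)\big(f(z)-f\big),\\
R_{11}(z)=\frac{z(z-b)(\un g(z)-\un g)}{z^*(z^*-b)(\un g(z^*)-\un g)}\qquad\text{for}\quad f=f(z).
\end{gather*}
\end{Proposition}

\begin{proof}
The covectors $(0,1,0)$ and $(-1/F,0,1)$ annihilate $A(z)k$ and are invariant under $z\mapsto z^*$. Applying them to \eqref{eq:nf}, we get $B(z^*)R(z)=B(z)$ with
\[
B(z)=z\begin{bmatrix}(z-b)G&\beta\\z-b&\gamma-\alpha/F\end{bmatrix},\qquad\det B=\frac{z^2(z-b)\Delta}F .
\]
Cramer's rule gives the first formula, since $G(z)-G(z^*)$ is a constant multiple of $z-z^*$. The $(1,1)$ entry of $B(z^*)R(z)=B(z)$ then gives the second.
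\end{proof}

\subsection{Case of an arbitrary direction}

We recall some facts from \cite{KNY17,Sakai01} and \cite[Appendix~A]{Yamada11}. The group $W(E_8^{(1)})$ acts birationally on $(h_i,u_i,f,g)$. This action commutes with the scalings $(t^2h_i,tu_i,tf,tg)$, and $T$ is a translation up to scaling. The simple root variables are $h_1/h_2$, $h_2/(u_1u_2)$ and $u_i/u_{i+1}$ $(1\le i\le7)$. A translation multiplies them by powers of $q$, and the exponents of the first eight identify the group of translations with $\Z^8$.

\begin{Theorem}\label{thm:E8}
The reduction \eqref{eq:sym1}, \eqref{eq:sym2} of the case $N=7$ of the $q$-Garnier system, restricted to nondegenerate matrices, is the $q$-$E_8^{(1)}$ system with parameters \eqref{eq:hu}. Up to scaling, its evolutions $T_\nu$ $(\nu\in\Lambda)$ are exactly the translations of $W(E_8^{(1)})$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:red} we may work with cubic matrices. The exponents of $T_\nu$ on the first eight root variables are
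\[
\nu_0-\nu_8,\qquad\nu_1+\nu_2+\nu_8-|\nu|/3,\qquad\nu_{i+1}-\nu_i\quad(1\le i\le6).
\]
They define a surjection $\Lambda\to\Z^8$ with kernel $\Z(1,\dots,1)$. So there is a translation $t_\nu$ which, after scaling, acts on the parameters as $T_\nu$ does, and every translation occurs in this way. The birational map $\chi=t_\nu^{-1}T_\nu$ fixes the parameters. It commutes with $T$ by Proposition~\ref{prop:T}. It remains to prove that $\chi$ is the identity.

Take very general parameters. Let $X$ be the blow-up of $\PP^1\times\PP^1$ at the points $(f(u_i),g(u_i))$, with exceptional classes $E_i$. Let $\delta=-K_X$, and let $\eta$ be the class of bi-degree $(1,1)$. We use three facts from \cite{KNY17,Sakai01}:
\begin{itemize}\itemsep=0pt
\item The system $|\delta|$ consists of a single nodal curve $D$.
\item The restriction $\delta^\perp\to\operatorname{Pic}^0D\cong\C^\times$ is given by the root variables, and is therefore injective.
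\item $T$ lifts to isomorphisms between these surfaces. For $\eta_j=(T^j)^*\eta$, the class $\eta_j/j^2$ tends to a positive multiple of $\delta$.
\end{itemize}

The number $\chi^*\eta\cdot\eta$ is the same for all very general parameters. Since $\chi$ commutes with $T$, the number $\chi^*\eta_j\cdot\eta_j$ is independent of $j$. Hence $\chi^*\delta\cdot\delta=0$.

Write $\chi=\pi_2\pi_1^{-1}$ with birational morphisms $\pi_i\colon X'\to X$ from a smooth surface. The classes $\pi_1^*\delta$ and $\pi_2^*\delta$ are nef, primitive, isotropic and orthogonal to each other. By the Hodge index theorem they are equal. So the ramification divisors of $\pi_1$ and $\pi_2$ are linearly equivalent. Being exceptional, they are equal. Thus $\pi_1$ and $\pi_2$ contract the same curves, and $\chi$ is an automorphism of $X$.

This automorphism preserves $D$ and acts on $\operatorname{Pic}^0D$ by $\pm1$. So it acts on $\delta^\perp$ by $\pm1$, and the sign is $+$ because $\delta$ is fixed. Then $\chi^*E_i=E_i+c_i\delta$, and $(\chi^*E_i)^2=-1$ forces $c_i=0$. Hence $\chi$ comes from an automorphism of $\PP^1\times\PP^1$ which preserves each ruling and fixes the eight points. It is the identity.
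\end{proof}

\section{Conclusions}

We have obtained the following results.
\begin{itemize}\itemsep=0pt
\item Nondegenerate symmetric systems of any rank correspond bijectively to cubic systems (Theorem~\ref{thm:bij}).
\item The correspondence acts on connection matrices by \eqref{eq:conn} and commutes with the Schlesinger transformations. This gives a cubic Lax form for a reduction of Sakai's system for each odd $N\ge7$ (Theorems~\ref{thm:conn} and~\ref{thm:red}).
\item The reduction for $N=7$ is the $q$-$E_8^{(1)}$ system together with all its variations (Theorem~\ref{thm:E8}).
\end{itemize}
We have not proved that $7$ is the least $N$ for which $q$-$E_8^{(1)}$ occurs as a reduction. We have also not treated particular solutions, and it would be natural to derive determinant formulas for them from the cubic form. Finally, \eqref{eq:three} only expresses that three points of a plane cubic are collinear, so one may look for an elliptic version of Theorem~\ref{thm:conn}.

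\appendix

\section{A matrix Al-Salam--Verma integral}\label{app:int}

In this appendix we show that the solution $\Psi(z)=Z(z,qh/z)$ of the symmetric system is a Jackson integral of the solution $Y_0$ of the cubic system. We write $(x_1,\dots,x_k)_\infty=\prod_i\prod_{j\ge0}(1-q^jx_i)$ and
\[
\int_x^y\varphi(t)\,d_qt=(1-q)\sum_{j\ge0}q^j\big(y\varphi(q^jy)-x\varphi(q^jx)\big).
\]

\begin{Proposition}
For general $x$, $y$ and $\kappa xyw=-1$,
\[
\int_x^y(qt/x,\,qt/y,\,t/w)_\infty\,Y_0(t)\,d_qt=(1-q)\,y\,(q,\,x/y,\,qy/x)_\infty\,Z(x,y).
\]
\end{Proposition}

The matrices $A_1$ and $A_2$ may be arbitrary here. When they are scalars, this is the formula of Al-Salam and Verma \cite{AV}.

\begin{proof}
Denote the left-hand side by $J(x,y)$, and the scalar factor on the right by $\vartheta(x,y)$. Both are antisymmetric, and $\vartheta(qx,y)=-(y/x)\vartheta(x,y)$. Moreover $\vartheta(x,y)=\int_x^y(qt/x,qt/y)_\infty d_qt$ \cite[Section~2.10]{GR}.

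Interpolation at $t=x$ and $t=w$ gives
\[
A(t)-\Big(1-\frac tx\Big)\Big(1-\frac ty\Big)\Big(1-\frac tw\Big)I=\frac t{x-w}\Big[(t-w)\frac{A(x)}x-(t-x)\frac{A(w)}w\Big].
\]
Put $\psi(t)=(t/x,t/y,t/w)_\infty$. Multiply this identity on the right by $\psi(qt)Y_0(t)/t$ and integrate. The left integrand is $(\psi(qt)Y_0(qt)-\psi(t)Y_0(t))/t$. Its integral telescopes to $0$, since $\psi(x)=\psi(y)=0$. Hence $(w/x)A(x)J(x,y)=(x/w)A(w)J(qx,y)$, that is,
\[
J(qx,y)=-\frac yx\,\widehat A(w)^{-1}A(x)J(x,y).
\]
So $J/\vartheta$ satisfies the same equation in $x$ as $Z$, and by symmetry the same equation in $y$. Along the sequence $(q^jx,q^jy)$ both tend to $I$. They are therefore equal.
\end{proof}

\section{Nobukawa's conjecture}\label{app:Nob}

Let $m=3$, and denote the zeros of $\det A$ by $a_1,\dots,a_9$. For $1\le i\le8$, let $s_i$ exchange $a_i$ and $a_{i+1}$ and leave $A$ unchanged. The map $s_0$ of \cite{Nobukawa} is a version of the $q$-middle convolution \cite{SY}, and is defined as follows. Put $t=-1/(\kappa a_1a_2a_3)$ and $p(x)=\prod_{i=1}^3(1-x/a_i)$, and write
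\[
A(x)=p(x)\Big(I-\sum_{i=1}^3\frac{xB_i}{x-a_i}\Big),\qquad\text{so that}\quad\sum_iB_i=(1-t^{-1})I .
\]
Let $G_i$ send $(v_1,v_2,v_3)\in V^3$ to the vector whose $i$-th component is $t\sum_jB_jv_j+(1-t)v_i$ and whose other components vanish. The $G_i$ act on the quotient $\widetilde V$ of $V^3$ by $\bigoplus_i\ker B_i$ and the diagonal, and
\[
s_0(A)(x)=p(x)\Big(I-\sum_{i=1}^3\frac{xG_i}{x-a_i}\Big)\qquad\text{on}\quad\widetilde V.
\]

Nobukawa \cite[Section~4]{Nobukawa} proved that $s_0(A)$ is a $3\times3$ cubic matrix with parameters $t^2\kappa$ and $a_1,a_2,a_3,a_4/t,\dots,a_9/t$. He showed that $s_0,\dots,s_8$ satisfy the Coxeter relations of type $E_8^{(1)}$ on the parameters. On conjugacy classes of matrices he proved $s_0^2=1$ and $s_0s_i=s_is_0$ for $i\ne3$. He conjectured that $s_3$ can be defined so that the remaining braid relation holds.

\begin{Proposition}
With $s_3$ as above, $(s_0s_3)^3=1$ on conjugacy classes of general cubic matrices. Hence $s_0,\dots,s_8$ give a birational action of $W(E_8^{(1)})$.
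\end{Proposition}

\begin{proof}
We have $A(x)=L(\varphi_\kappa(x))$, where $L$ is a matrix of linear forms on $\PP^2$ and $\varphi_\kappa(x)=(1+\kappa x^3,x,x^2)$. For general $A$ the curve $\Gamma=\{\det L=0\}$ is a smooth cubic. The kernel of $L$ defines a map $v\colon\Gamma\to\PP(V)$.

The line bundle $v^*\mathcal O(1)$ has degree $3$, and the transpose of $L$ is its minimal free resolution \cite{Beauville}. So it determines $L$ up to constant left and right factors. Since $A(0)=I$, the triple
\[
(\kappa,\ \Gamma,\ \xi),\qquad \xi=v^*\mathcal O(1)\otimes\mathcal O_\Gamma(-1),
\]
determines $A$ up to conjugation.

Using $\sum G_i=(1-t)I$ on $\widetilde V$, we find
\[
A=\frac p{t-1}\sum_iX_iB_i,\qquad s_0(A)=\frac p{1-t}\sum_i\widetilde X_iG_i,\qquad X_i=\frac{x-ta_i}{x-a_i},\qquad\widetilde X_i=\frac{tx-a_i}{x-a_i}.
\]
Take $X_i$ and $\widetilde X_i$ as homogeneous coordinates on the two planes. In each plane the coordinate points are those with $x=a_1,a_2,a_3$. The quadratic transformation $\widetilde X_i=1/X_i$ maps $\varphi_\kappa(x)$ to $\varphi_{t^2\kappa}(x/t)$.

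If $\sum X_iB_iv=0$, then the class $\widetilde v$ of $(X_1v,X_2v,X_3v)$ is annihilated by $\sum X_i^{-1}G_i$. It is nonzero when the $X_i$ are distinct. Indeed, otherwise $v$ would lie in all three planes $\ker B_i+\ker B_j$, which meet only in $0$ for general $A$. So the quadratic transformation maps $\Gamma$ isomorphically onto the curve of $s_0(A)$.

The section $\widetilde v$ of $\widetilde V\otimes v^*\mathcal O(1)\otimes\mathcal O_\Gamma(1)$ vanishes on the sum $\Sigma$ of the three coordinate points. By comparing degrees, it vanishes nowhere else. The new hyperplane bundle is $\mathcal O_\Gamma(2)(-\Sigma)$. Hence the new $\xi$ is
\[
v^*\mathcal O(1)\otimes\mathcal O_\Gamma(1)(-\Sigma)\otimes\mathcal O_\Gamma(-2)(\Sigma)=\xi .
\]

Thus $(s_0s_3)^3$ transports $(\Gamma,\xi)$ by a composite of three quadratic transformations. By the classical braid relation for Cremona transformations \cite{DO}, this composite is linear. The parameters return to their initial values, so it maps $\varphi_\kappa(x)$ to $\varphi_\kappa(cx)$ with $ca_9=a_9$. It therefore fixes a plane cubic pointwise and is the identity. So $(\kappa,\Gamma,\xi)$ is unchanged.
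\end{proof}

\end{document}
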